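\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rplus}{\mathbb R_+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Strategy-Proof Allocation of Leontief Bundles]{Strategy-Proof Allocation of Leontief Bundles under Lexicographic Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schulman and Vazirani showed that divisible goods can be allocated among agents with lexicographic preferences by a mechanism that is Pareto efficient, envy-free, and strategy-proof against small coalitions. Their mechanism loses the last property when agents want Leontief bundles. We give a mechanism that has all three properties for every list of Leontief bundles and every nondegenerate vector of supplies, provided demands are small. We show that nondegeneracy cannot be dropped. In the non-Leontief case we determine exactly which coalitions can be resisted.
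\end{abstract}

\maketitle

\section{Introduction}

Efficiency, fairness and truthfulness are seldom compatible when goods are allocated without prices. Schulman and Vazirani~\cite{SV} identified a setting in which they are. If agents have lexicographic preferences over divisible goods, the \textit{Synchronized Greedy (SG)} mechanism is Pareto efficient and envy-free, and no coalition can manipulate it unless the coalition's demand exceeds the supply of some good.

The picture changes when goods are complements, so that agents rank \textit{Leontief bundles} of goods in fixed proportions. SG is still efficient and envy-free, but, as shown in~\cite{SV}, it is no longer strategy-proof: by helping to exhaust one good, an agent can drive his competitors away from another. We will see that this happens however small the agents are.

Our main result is that the three properties can nevertheless be had in the Leontief case, by means of a different mechanism. We also sharpen the non-Leontief theorem of~\cite{SV} to a necessary and sufficient condition, and use that condition to mark the limits of the main result.

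\subsection*{Parameters of the problem}
We use the model of~\cite{SV}. There are $m\geq 2$ goods with supplies $q_j>0$, and finitely many agents with demands $r_i>0$. We write $r(S)=\sum_{i\in S}r_i$. The total demand $R$ is at most the total supply $Q$. The $\ell_1$ norm is written $|\cdot|$.

There are $M$ bundles $\lambda^1,\dots,\lambda^M\in\Rplus^m$, each of norm $1$, which form the columns of a matrix $\Lambda$. They include the $m$ unit vectors, or \textit{singletons}, which we identify with the goods. In the \textit{non-Leontief} case there are no other bundles. An \textit{allocation} gives agent $i$ a quantity $l_{ik}\geq0$ of bundle $k$, subject to $\sum_k l_{ik}=r_i$ and $\sum_{i,k}l_{ik}\lambda^k\leq q$. His \textit{share} is the vector $l_{i*}$, and his \textit{relative share} is $l_{i*}/r_i$.

\subsection*{Preferences and mechanisms}
Each agent ranks the bundles. Of two shares, he prefers the one containing more of the highest-ranked bundle on which they differ. A mechanism knows $\Lambda,q,r$, receives a ranking (a \textit{bid}) from each agent, and returns an allocation.

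A mechanism is \textit{Pareto efficient} if under truthful bids no other allocation is weakly preferred by everyone. It is \textit{envy-free} if under truthful bids each agent weakly prefers his own relative share to that of any other agent. It has the stronger property of being \textit{sd-envy-free} if, for every $K$, no relative share contains a larger total of an agent's top $K$ bundles than his own does.

A mechanism \textit{resists} a coalition $S$ if, whatever the others bid, the members of $S$ have no false bids that leave each of them at least as well off as truthful bids do, and one of them better off. It is \textit{strategy-proof} if it resists every single agent. We call it \textit{admissible} if it is Pareto efficient, envy-free and strategy-proof.

\subsection*{The margin}
For nonzero $x\in\Rplus^m$ define the \textit{margin}
\[
\gamma(x)=\min\{\,|x-\Lambda z| \;:\; z\geq0,\ \Lambda z\leq x,\ z \text{ has fewer nonzero entries than } x\,\}.
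\]
Thus $\gamma(q)$ is the least quantity left over when only $m-1$ different bundles are handed out. Using singletons, we see that $\gamma(x)$ is at most the least positive entry of $x$. In the non-Leontief case $\gamma(q)=\min_j q_j$, the quantity that appears in~\cite{SV}.

Call $q$ \textit{nondegenerate} if $\gamma(q)>0$. This is the usual nondegeneracy of the system $\Lambda z=q$, $z\geq0$, and it holds for all $q$ outside a finite union of hyperplanes.

\subsection{Our results}

\subsubsection*{The non-Leontief case} \mbox{}
\begin{itemize}
\item Let $q_1\leq q_2$ be the two smallest supplies, and let $S$ be a nonempty proper subset of the agents. Then SG resists $S$ if and only if
\[ \frac{q_1}{r(S)}+\frac{q_2}{R}>1 . \]
When this inequality fails, no admissible mechanism resists $S$ (Theorems~\ref{thm.sg} and~\ref{thm.converse}). The hypothesis in~\cite{SV} is $q_1/r(S)\geq1$. (The coalition of all agents is resisted by any efficient mechanism.)
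\end{itemize}

\subsubsection*{The Leontief case} \mbox{}
\begin{itemize}
\item For every $\Lambda$ and every nondegenerate $q$, our \textit{Perturbed Greedy (PG)} mechanism is Pareto efficient and envy-free. It resists every coalition $S$ with
\[ r(S)\leq R\,\bigl(\eta\,\gamma(q)/R\bigr)^{2^m}, \]
where $\eta>0$ depends only on $\Lambda$ (Theorems~\ref{thm.eff}, \ref{thm.main} and~\ref{thm.ef}). Since $R\leq Q$, it is enough that $r(S)\leq Q(\eta\gamma(q)/Q)^{2^m}$, a bound determined by the bundles and supplies alone. All three properties are exact and hold at every profile of preferences.
\item Nondegeneracy cannot be omitted, and envy-freeness cannot be strengthened to sd-envy-freeness. Nor can agents be allowed to take apart and recombine the bundles they receive. In each case there are instances with arbitrarily small demands for which no mechanism exists (Theorems~\ref{thm.degenerate}, \ref{thm.sd} and~\ref{thm.repack}).
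\end{itemize}

\subsection{Literature}
SG generalizes the Probabilistic Serial rule studied by Bogomolnaia and Moulin~\cite{BM}. Lexicographic preferences were brought to that rule in~\cite{SV} and independently by Cho~\cite{Cho}. For unit demands, $Q=R$ and individual manipulation, Saban and Sethuraman~\cite{SS} characterized the supplies for which an admissible mechanism exists, and showed that SG is then admissible. That case of Theorems~\ref{thm.sg} and~\ref{thm.converse} should be credited to them. Our addition is the treatment of coalitions, unequal demands and excess supply. The form of the threshold goes back to Hurwitz, who, as reported in~\cite{SV}, pointed out manipulations when $\max r_i\geq q_1/(1-q_2/Q)$. Our theorems show that this bound is exact once $Q$ is replaced by $R$. An earlier impossibility theorem of the same kind is due to Kojima~\cite{Kojima}.

Greedy rules extend to general linear constraints~\cite{Bal}, but their incentive properties need not. Ashlagi, Saberi and Shameli~\cite{ASS} prove an impossibility theorem under distributional constraints.

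The work closest to our main result is that of Nguyen~\cite{Nguyen}, who extends the large-market theorem of Kojima and Manea~\cite{KM} to shared resources. Under a geometric condition akin to our nondegeneracy, he gives an sd-efficient and sd-envy-free mechanism that is truthful for an agent with a \textit{fixed} utility function once supplies are large enough. The required size depends on that function, so the result does not cover lexicographic preferences. He also shows, with two goods in equal supply and a bundle of both, that without such a condition gains from manipulation can persist under every sd-efficient and sd-envy-free mechanism. Our counterexamples use similar bundles. Theorem~\ref{thm.sd} shows that in the lexicographic setting sd-envy-freeness is out of reach even for nondegenerate supplies.

The PG mechanism proceeds in rounds in which agents share their favorite remaining bundles, as in fractional versions of the adaptive Boston mechanism; see Guo et al.~\cite{Guo}. Avoiding degeneracy by a perturbation is a classical device in linear programming~\cite{Charnes}.

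\section{The Synchronized Greedy Mechanism}
\label{sec.sg}
In SG, at each time $t\in[0,1)$ agent $i$ is served, at rate $r_i$, the first bundle in his bid none of whose goods is exhausted. SG is Pareto efficient and sd-envy-free, also in the Leontief case~\cite{SV}. For bids $\pi$ let $T^\pi_j$ be the time at which good $j$ is exhausted, or $1$ if it never is.

\subsection{Group Strategy-Proofness}
\begin{theorem}\label{thm.sg}
In the non-Leontief case, let $q_1\leq q_2$ be the two smallest supplies. SG resists every coalition $S$ for which $q_1/r(S)+q_2/R>1$.
\end{theorem}

\begin{proof}
As in~\cite{SV} we argue by induction on exhaustion times. Let $\pi$ be truthful on $S$, let $\sigma$ agree with $\pi$ outside $S$, and suppose no member of $S$ is worse off under $\sigma$. We claim that for every good $A$:
\begin{enumerate}
\item[(i)] $T^\sigma_A\leq T^\pi_A$;
\item[(ii)] a member of $S$ who is served $A$ at time $t$ under $\pi$ is served $A$ at time $t$ under $\sigma$.
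\end{enumerate}
The theorem follows from (ii).

Let $A$ be a counterexample with $\tau=T^\pi_A$ least. Let $E$ be the set of agents who receive some of $A$ under $\pi$. Agent $i\in E$ receives it during an interval $[s_i,\tau)$. The goods preceding $A$ in $\pi_i$ are exhausted under $\pi$ by time $s_i<\tau$, so they satisfy (i) and (ii). In particular they are exhausted by time $s_i$ under $\sigma$ too.

Hence an agent $i\in E\setminus S$ is served $A$ throughout $[s_i,T^\sigma_A)$ under $\sigma$. An agent $i\in E\cap S$ is served identically in the two runs during $[0,s_i)$, so he ends with the same quantities of the goods he prefers to $A$. As he is no worse off, he receives at least $r_i(\tau-s_i)$ of $A$ under $\sigma$, all of it during $[s_i,T^\sigma_A)$. If $T^\sigma_A\leq\tau$, this forces (ii). So $T_A^\sigma>\tau$.

Then $\tau<1$, and $E$ receives all of $A$ under $\pi$. Under $\sigma$ every agent of $E$ receives at least as much of $A$ as before, and those outside $S$ receive strictly more. Therefore $E\subseteq S$, and each agent of $E$ receives exactly as much as before.

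Take $i\in E$ with $s_i$ least, so that $q_A\leq r(S)(\tau-s_i)$. Under $\sigma$ he is served $A$ during an interval of length $\tau-s_i$ that ends at $T^\sigma_A$. It starts at time $s=s_i+T^\sigma_A-\tau>0$. Some good $B\neq A$ is therefore exhausted at time $s$, and $q_B\leq Rs$. Using $r(S)\leq R$ in the last step,
\[
1\geq T^\sigma_A=(\tau-s_i)+s\geq \frac{q_A}{r(S)}+\frac{q_B}{R}\geq\frac{q_1}{r(S)}+\frac{q_2}{R},
\]
a contradiction.
\end{proof}

\subsection{Necessity of the Hypothesis}
We begin with some facts that hold also in the Leontief case. In a Pareto efficient allocation:
\begin{enumerate}
\item[(E1)] If an agent holds a bundle that he ranks below $k$, then some good in the support of $\lambda^k$ is fully allocated.
\item[(E2)] If an agent ranks $k$ above $k'$ and holds $k'$, then no agent who ranks $k'$ above $k$ holds $k$.
\item[(E3)] If $q_Z\geq R$, then no agent holds a bundle that he ranks below $Z$.
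\end{enumerate}
In each case a violation could be improved by a small replacement or exchange. The next lemma is a form of the standard property of upper invariance; see~\cite{MS}.

\begin{lemma}\label{lem.inv}
Consider an envy-free, strategy-proof mechanism. Fix the bids outside a set $G$ of agents, and let all bids in $G$ begin with the same list $P$. The relative quantities of the bundles in $P$ are the same for all agents of $G$, and do not depend on how their bids continue.
\end{lemma}
\begin{proof}
If two of these agents differed on $P$, one would envy the other. If an agent could alter his quantities on $P$ by altering his continuation, he could gain by lying in one direction or the other. Now alter the continuations one at a time.
\end{proof}

\begin{theorem}\label{thm.converse}
In the non-Leontief case, let $S$ be a nonempty proper subset of the agents, and let $A\neq B$ be goods with $q_A/r(S)+q_B/R\leq1$. Then neither SG nor any admissible mechanism resists $S$.
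\end{theorem}

\begin{proof}
Suppose that an efficient, envy-free mechanism resists $S$. Put $\beta=q_B/R<1$. Consider the following profiles, where the dots stand for the remaining goods in a fixed order.
\[
\begin{array}{c|cc}
 & \text{members of } S & \text{outsiders}\\ \hline
\text{I} & (B,A,\dots) & (B,\dots,A)\\
\text{II} & (A,B,\dots) & (B,\dots,A)\\
\text{III} & (A,B,\dots) & (B,A,\dots)
\end{array}
\]
By envy-freeness, agents with equal bids have equal relative shares.

In I, envy-freeness and (E1) give everyone the relative quantity $\beta$ of $B$. Moreover $S$ receives all of $A$. Otherwise, since $q_A/r(S)+\beta\leq1$, the members hold a third good. By (E1) an outsider then holds $A$, contrary to (E2).

In II, the members must not gain by moving to I. So they receive all of $A$, and a relative quantity at least $\beta$ of $B$. By envy-freeness the outsiders' relative quantity of $B$ is no smaller, so everyone has exactly $\beta$. This is false for SG, which serves $B$ to the outsiders from time $0$ and to the members only later. So SG does not resist $S$.

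Suppose now that the mechanism is admissible. By Lemma~\ref{lem.inv} the outsiders still have $\beta$ of $B$ in III, and by (E1) so do the members. By (E2) the outsiders hold none of $A$, and by (E1) the members hold all of it. So the outsiders envy the members, a contradiction.
\end{proof}

\section{The Perturbed Greedy Mechanism}
Theorem~\ref{thm.converse} explains the difficulty of the Leontief case. When a bundle runs out of one good, it may leave a tiny remnant of another, and goods in tiny supply rule out admissibility. PG avoids such remnants by withholding a little of each bundle in each round. What is withheld stays in the pool for later rounds.

Assume that $q$ is nondegenerate. The following constants depend only on $\Lambda$. Let $\mu$ be the least positive entry of $\Lambda$. Let $\mathcal V$ be the set of linear hyperplanes of $\mathbb R^m$ spanned by bundles. Since the bundles span $\mathbb R^m$, any set of at most $m-1$ bundles lies in some $V\in\mathcal V$. For each $V$ fix a linear form $f_V$ with kernel $V$ and coefficients in $[-1,1]$. Let $\kappa\leq 1$ be the least nonzero value of $|f_V(\lambda^k)|$ over all $V$ and $k$. Put
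\[
N=2^M\,\#\mathcal V,\qquad a=\frac{\kappa}{4MN},\qquad L=(1+1/\mu)^M,\qquad \eps_0=\frac{\mu}{192M^2L},\qquad \eta=\frac{a^3\eps_0}{9}.
\]

The state of the mechanism consists of the remaining supplies $x$ and the remaining demands $c$. Initially $x=q$ and $c=r$. A bundle is \textit{available} if its support lies in $\supp x$. At the start of each round set
\[
g=\gamma(x),\qquad \varphi=\min\{1,g/|c|\},\qquad \delta=\frac{\varphi}{4M},\qquad \eps=\eps_0\varphi .
\]
Note that $3\eps<\delta\leq 1/4$. We will show that $g$ stays positive. A round has four steps.

\smallskip
\textbf{Step 1: Requests.} Each agent with $c_i>0$ requests the first available bundle in his bid. Let $d_k$ be the sum of $c_i$ over the agents requesting $k$, and let $w_k=\min\{d_k,\,g/(2M)\}$.

\smallskip
\textbf{Step 2: Candidate quantities.} For $\theta\in[0,3\eps]^M$ define $y(\theta)\in\Rplus^M$ as follows. First set aside $(1-\theta_k)w_k$ of every bundle $k$. This is possible because the total is at most $g/2$, and every positive $x_j$ is at least $g$. Then, for $k=1,\dots,M$ in turn, add the largest quantity $t_k\leq d_k-w_k$ of bundle $k$ that the remaining goods allow. Put
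\[ y_k(\theta)=(1-\theta_k)w_k+t_k,\qquad x(\theta)=x-\Lambda y(\theta). \]
Say that $k$ is \textit{cut off} if $t_k<d_k-w_k$. In that case one of its goods is exhausted in $x(\theta)$.

\smallskip
\textbf{Step 3: Choice of $\theta$.} There are three kinds of round.
\begin{itemize}
\item If $\Lambda d\leq x$, the round is \textit{final}. Take $\theta=0$, so that $y(\theta)=d$.
\item Otherwise, if $\Lambda(d-\eps w)\leq x$, it is a \textit{scaling} round. Let $h\in(0,\eps]$ be least such that $\Lambda(d-hw)\leq x$, and let $I=[2h,3h]$.
\item Otherwise it is an \textit{exhausting} round. Let $h=\eps$ and $I=[0,h]$.
\end{itemize}
In the last two cases divide $I$ into $N$ equal parts. Among the $(N+1)^M$ resulting grid points of $I^M$, choose $\theta$ to maximize $\gamma(x(\theta))$, breaking ties in a fixed way.

\smallskip
\textbf{Step 4: Distribution.} Let $y=y(\theta)$. Each agent $i$ requesting $k$ receives the quantity $s_kc_i$ of it, where $s_k=y_k/d_k$. Update $x$ and $c$, and stop if the round was final.

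\smallskip
The inequality $|x|\geq|c|$ is preserved, and in a non-final round every candidate leaves some demand unmet. So $x(\theta)\neq0$ in such a round, and some singleton remains available.

\section{Properties of the Perturbed Greedy Mechanism}

\subsection{The Margin and Termination}

\begin{lemma}\label{lem.margin}
In a non-final round, the chosen $\theta$ satisfies $\gamma(x(\theta))\geq ahg$.
\end{lemma}

\begin{proof}
Call a grid point $\theta$ bad if $\gamma(x(\theta))<ahg$. We show that some grid point is not bad.

For a bad point write $x(\theta)=\Lambda z+e$, where $z,e\geq0$, $|e|<ahg$, and $z$ has fewer nonzero entries than $x(\theta)$. Call $k$ partial if $0<t_k<d_k-w_k$. Each partial bundle exhausts a good that was not exhausted before its turn. So there are at most $\#\supp x-\#\supp x(\theta)$ of them. The partial bundles, the bundles used by $z$, and the singletons outside $\supp x$ therefore number at most $m-1$, and lie in some $V\in\mathcal V$.

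Let $K=\{k:\lambda^k\notin V\}$. Then $t_k\in\{0,d_k-w_k\}$ for $k\in K$, and
\begin{equation}\label{eq.decomp}
x=p+\sum_{k\in K}y_k(\theta)\lambda^k+e,
\end{equation}
where $p$ is a nonnegative combination of available bundles lying in $V$. Since $V$ contains the singletons outside $\supp x$, it meets $\mathbb R^{\supp x}$ in a proper subspace. By Carath\'eodory's theorem for cones, $p$ is a nonnegative combination of fewer than $\#\supp x$ bundles. The definition of $g=\gamma(x)$ now gives $\sum_{k\in K}y_k(\theta)+|e|\geq g$. As $|e|<g/2$, some $k_0\in K$ has $d_{k_0}\geq y_{k_0}(\theta)\geq g/(2M)$, and hence $w_{k_0}=g/(2M)$. Applying $f_V$ to~\eqref{eq.decomp} gives
\begin{equation}\label{eq.slab}
\Bigl|f_V(x)-\sum_{k\in K}\bigl((1-\theta_k)w_k+t_k\bigr)f_V(\lambda^k)\Bigr|<ahg .
\end{equation}

Now fix a hyperplane $V$ whose set $K$ contains such a $k_0$, and fix values $t_k\in\{0,d_k-w_k\}$ for $k\in K$. There are at most $N$ ways to do so. One grid step in $\theta_{k_0}$ changes the expression inside the absolute value in~\eqref{eq.slab} by at least
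\[ \frac hN\cdot\frac g{2M}\cdot\kappa=2ahg. \]
So~\eqref{eq.slab} holds at no more than one of the $N+1$ grid points on each line in direction $k_0$. The fraction of bad points is thus at most $N/(N+1)$.
\end{proof}

\begin{lemma}\label{lem.rounds}
There are at most $m-1$ exhausting rounds. A scaling round multiplies every $c_i$ by at most $3h$, and is followed by an exhausting round. In particular PG stops within $2m-1$ rounds.
\end{lemma}

\begin{proof}
If no bundle were cut off in an exhausting round, we would have $y\geq d-\eps w$, which is infeasible. So each such round exhausts a good, and it leaves at least one good unexhausted.

In a scaling round $\theta_k\geq2h$, so nothing is cut off and $y_k=d_k-\theta_kw_k$. Hence $0<1-s_k\leq3h$ for every requested $k$. Also $x-\Lambda y\geq h\Lambda w$, so no good is newly exhausted. The next round, whose quantities we mark with primes, therefore has the same requests, with $d'=d-y$ and $w'\leq d'\leq 3hw$. If it were final or scaling, then $\Lambda(d'-\eps'w')\leq x-\Lambda y$, and so $\Lambda(d-3\eps'hw)\leq x$. Since $3\eps'<1$, this contradicts the minimality of $h$.
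\end{proof}

The next lemma says that every request uses up a definite part of an agent's demand, and that a request is either nearly filled or exhausts its bundle.

\begin{lemma}\label{lem.shares}
In every round, each requested bundle $k$ has $s_k\geq\delta$. If $s_k\leq1-\delta$, then $d_k>g/(2M)$ and $k$ is unavailable after the round.
\end{lemma}

\begin{proof}
We have $s_k\geq(1-3\eps)w_k/d_k\geq\frac12\min\{1,g/(2M|c|)\}\geq\delta$. If $k$ is not cut off, then $s_k\geq1-3\eps>1-\delta$. If it is cut off, then $d_k>w_k$ and one of its goods is exhausted.
\end{proof}

\subsection{Pareto Efficiency}
\begin{theorem}\label{thm.eff}
For nondegenerate supplies, PG is Pareto efficient.
\end{theorem}

\begin{proof}
This is the usual argument for greedy mechanisms, as in~\cite{SV}. Let $l$ be the output, and suppose everyone weakly prefers $l'\neq l$. For each agent $i$ whose share differs, let $k(i)$ be his highest-ranked bundle on which it differs, so that $l'_{ik(i)}>l_{ik(i)}$. Both shares have total $r_i$, so in $l$ he holds a bundle ranked below $k(i)$. Thus $k(i)$ is unavailable at the start of some round.

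Consider the first round at whose start one of these bundles, say $k(i_0)$, is unavailable. In the earlier rounds each such agent $i$ received only $k(i)$ and bundles ranked above it. So $l'$ contains everything distributed in those rounds, together with a further positive quantity of $k(i_0)$. Those rounds exhausted a good of $k(i_0)$, so $l'$ is infeasible.
\end{proof}

\subsection{Group Strategy-Proofness}
\begin{theorem}\label{thm.main}
For any bundles and any nondegenerate supplies, PG resists every coalition $S$ with
\[ r(S)\leq R\,\bigl(\eta\,\gamma(q)/R\bigr)^{2^m}. \]
In fact, any false bids by $S$ that change the allocation make some member of $S$ strictly worse off.
\end{theorem}

If $\gamma(q)\geq R$, every agent is given only the first bundle in his bid, and the theorem is immediate. So assume $\gamma(q)<R$. We first check that the coalition remains small throughout the run. Write $c(S)=\sum_{i\in S}c_i$.

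\begin{lemma}\label{lem.small}
Under the hypothesis of Theorem~\ref{thm.main}, $c(S)\leq\eps g$ at the start of every round.
\end{lemma}

\begin{proof}
Let $\nu$ be the product of the numbers $3h$ over the preceding scaling rounds. By Lemma~\ref{lem.rounds}, $c_i\leq\nu r_i$ for all $i$. Put $\psi=\min\{1,g/(\nu R)\}$. Then $\psi\leq\varphi$, and initially $\psi=\gamma(q)/R$.

By Lemma~\ref{lem.margin}, a scaling round replaces $\psi$ by at least $a\psi/3$, and an exhausting round replaces it by at least $a\eps_0\psi^2$. Let $b=a^2\eps_0/3$, so that $\eta=ab/3$. Up to the start of the first exhausting round we have $b\psi\geq\eta\gamma(q)/R$. An exhausting round, with or without a scaling round after it, replaces $b\psi$ by at least $(b\psi)^2$. There are at most $m-1$ exhausting rounds, so always $b\psi\geq(\eta\gamma(q)/R)^{2^{m-1}}$. Therefore
\[
c(S)\leq\nu\, r(S)\leq\nu R\,b^2\psi^2\leq b^2\psi g\leq\eps_0\varphi g=\eps g. \qedhere
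\]
\end{proof}

The choice of $\theta$ is a discontinuous function of the requests, so a lie may change it arbitrarily. The effect of this on a single round is nevertheless small.

\begin{lemma}\label{lem.stable}
Fix a state $(x,c)$. Let $y$ and $y'$ be computed by Step 2 from $(d,\theta)$ and $(d',\theta')$, where $|d-d'|\leq2\eps g$ and $\theta,\theta'\in[0,3\eps]^M$. Then $|y-y'|\leq4L\eps g$.
\end{lemma}

\begin{proof}
Both $w_k$ and $d_k-w_k$ are $1$-Lipschitz functions of $d_k$. Both $\theta_kw_k$ and $\theta'_kw'_k$ lie in $[0,3\eps g/(2M)]$. So the two vectors of quantities set aside are at distance $E_0\leq 2\eps g+\frac32\eps g\leq4\eps g$.

Let $E_k=E_0+\sum_{p\leq k}|t_p-t'_p|$. Just before the turn of bundle $k$, the remaining quantities of any good differ by at most $E_{k-1}$ in the two computations. Now $t_k$ is the minimum of $d_k-w_k$ and the ratios of these quantities to the positive entries of $\lambda^k$. Hence $|t_k-t'_k|\leq\max\{2\eps g,E_{k-1}/\mu\}$. By induction $E_k\leq4\eps g(1+1/\mu)^k$, and $|y-y'|\leq E_M$.
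\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix the bids outside $S$, and compare the run in which $S$ is truthful with a run in which it lies. If the requests never differ, the allocations are equal. Otherwise consider the first round in which they differ. The two runs enter it with the same $x,c,g,\delta,\eps$. We mark with primes the other quantities of this round in the lying run.

Some $i\in S$ requests $k$ in the truthful run and $k'\neq k$ in the lying run. He has received the same share in both runs so far, and the bundles he prefers to $k$ are unavailable. From this round on he receives at least $s_kc_i$ of bundle $k$ in the truthful run. It suffices to show that he receives less than that in the lying run.

\smallskip
\textit{Case 1: $s_k>1-\delta$.} By Lemma~\ref{lem.shares}, the lie gives him at least $\delta c_i$ of bundle $k'$. This leaves room for at most $(1-\delta)c_i<s_kc_i$ of bundle $k$.

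\smallskip
\textit{Case 2: $s_k\leq1-\delta$.} Let $U=d_k-y_k$ be the unmet demand for $k$ in the truthful round, and put
\[ \Omega=\frac{4L\eps g}{\mu}=\frac{\delta g}{12M}. \]
By Lemma~\ref{lem.shares}, both $y_k$ and $U$ are at least $\delta d_k\geq6\Omega$, and the truthful round exhausts some good $j$ in the support of $\lambda^k$.

By Lemma~\ref{lem.small}, $|d-d'|\leq2c(S)\leq2\eps g$. Lemma~\ref{lem.stable} then gives $|y-y'|\leq\mu\Omega$. So at most $\mu\Omega$ of good $j$ survives this round in the lying run, and all later rounds of that run together distribute at most $\Omega$ of bundle $k$.

Agent $i$ must share this quantity with the agents outside $S$ who are already requesting $k$. After the present round of the lying run, their remaining demand is at least
\[ d_k-c(S)-y'_k\geq U-\eps g-\mu\Omega\geq U-2\Omega . \]
While $k$ is available they request nothing else, so their remaining demand stays at least $U-3\Omega\geq U/2$. In each later round, agent $i$ therefore receives at most a fraction $2c_i/U$ of the quantity of $k$ distributed. He receives none of $k$ in the present round, so his total is at most $2\Omega c_i/U$. Finally,
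\[
\frac{2\Omega c_i/U}{s_kc_i}=2\Omega\,\frac{y_k+U}{y_kU}=\frac{2\Omega}{U}+\frac{2\Omega}{y_k}\leq\frac23 . \qedhere
\]
\end{proof}

\subsection{Envy-Freeness}
\begin{theorem}\label{thm.ef}
For nondegenerate supplies, PG is envy-free.
\end{theorem}

\begin{proof}
As long as agents $i$ and $i'$ make the same requests, they have the same relative shares and the same ratio $\rho=c_i/r_i=c_{i'}/r_{i'}$. If their requests ever differ, consider the first such round. Then $\rho>0$, and $i$ requests a bundle $k$ that $i'$ does not. The bundles $i$ prefers to $k$ are unavailable. From this round on, $i$ receives a relative quantity at least $\rho s_k>0$ of $k$. We apply Lemma~\ref{lem.shares}. If $s_k>1-\delta$, then $i'$ receives a further relative quantity at most $\rho(1-\delta)<\rho s_k$ of $k$. Otherwise $i'$ receives no more of $k$. In both cases $i$ prefers his own relative share.
\end{proof}

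\section{Necessity of the Hypotheses in the Leontief Case}
The results of this section rest on the following lemma, which says that an admissible mechanism cannot leave a small remnant.

\begin{lemma}\label{lem.remnant}
Consider an admissible mechanism, and distinct goods $B,D,Z$ with $q_D=1$ and $q_Z\geq R$. Let $G$ be a set of at least two agents, each of demand $r$, with total demand at least $4$. Let $P$ be a list of bundles, none of which is the singleton $B$ or contains $D$ or $Z$. Fix the bids outside $G$. Suppose that whenever all bids in $G$ begin with $P$,
\begin{enumerate}
\item[(i)] no agent outside $G$ receives a bundle containing $B$ or $D$, and
\item[(ii)] each agent of $G$ receives at most $r/2$ in total from the bundles in $P$.
\end{enumerate}
Let $u$ be the quantity of $B$ that remains after $G$ is given its bundles in $P$. Then $u=0$ or $u>r/4$.
\end{lemma}

\begin{proof}
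By Lemma~\ref{lem.inv}, $u$ does not depend on how the bids in $G$ continue. Neither does the demand $r'\geq r/2$ that each agent of $G$ has left after $P$. Let each agent of $G$ bid $P$, then $B,D,Z$ in an order of his choice, and then the other bundles in a fixed order. By (E3) his remaining demand is filled from $B,D,Z$.

If $u>0$, this defines a mechanism for the non-Leontief instance with agents $G$, demands $r'$, and supplies $u,1,q_Z$. It inherits envy-freeness and strategy-proofness. It also inherits efficiency, by (i) and because no allocation uses more than $R$ of good $Z$. If $u\leq r/4$, then
\[ \frac u{r'}+\frac1{r'\,\#G}\leq\frac12+\frac12 , \]
which contradicts Theorem~\ref{thm.converse} with $S$ a single agent.
\end{proof}

\subsection{Degenerate Supplies}
\begin{theorem}\label{thm.degenerate}
Suppose that some non-singleton bundle $X$ omits at least three goods. Then there is a fixed vector of supplies for which there are instances with $\max_i r_i$ arbitrarily small and no admissible mechanism.
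\end{theorem}

\begin{proof}
Take distinct goods $A,B$ in the support of $X$, and $W,D,Z$ outside it. Let $q_j=X_j$ on the support of $X$, let $q_Z=5$, and let all other supplies be $1$. For $n\geq2$, let $G$ consist of $n$ agents of demand $r=4/n$. One further agent, numbered $0$, has demand $X_Ar/4<q_A$ and ranking $(A,W,Z,\dots)$. Then $R\leq q_Z$, so (E3) applies. Suppose a mechanism is admissible.

If $G$ bids $(W,Z,\dots)$, then by (E1) agent $0$ receives only $A$, and $G$ receives all of $W$. Now let $G$ bid $(W,X,Z,\dots)$. By Lemma~\ref{lem.inv}, $G$ still receives all of $W$, so agent $0$ receives none. By bidding $(W,A,Z,\dots)$ he would receive some of $W$, by (E1) and envy-freeness. Strategy-proofness therefore requires that his truthful bid bring him a quantity $\alpha>0$ of $A$.

The total quantity of $X$ allocated is then at most $1-\alpha/X_A$. The agents of $G$ hold some of $Z$, so by (E1) it is exactly that. The quantity of $B$ left is $u=X_B\alpha/X_A$, and $0<u\leq r/4$. The bundles $W$ and $X$ fill at most half the demand of $G$, and by (E3) agent $0$ can only receive $A$, $W$ and $Z$. This contradicts Lemma~\ref{lem.remnant} with $P=(W,X)$.
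\end{proof}

\subsection{Envy-Freeness w.r.t.\ Stochastic Dominance}
For the rest of this section we use the \textit{four-good market}. Its goods $A,B,D,Z$ have supplies $2,1,1,16$, and its only non-singleton bundle is $X=\frac12A+\frac12B$. Here $\gamma(q)=1$, so PG is admissible once demands are small enough.

\begin{theorem}\label{thm.sd}
In the four-good market there are instances with equal, arbitrarily small demands for which no mechanism is Pareto efficient, sd-envy-free and strategy-proof. In particular SG is not strategy-proof in these instances.
\end{theorem}

\begin{proof}
Such a mechanism would be admissible. Let $n\geq4$ be even, and let all demands be $r=8/n$. A set $G$ of $n$ agents bids $(X,A,Z,\dots)$, and a set $H$ of $n/2+1$ agents bids $(A,X,Z,\dots)$. Their total demands are $8$ and $4+r$.

An agent of $H$ never receives $X$, since splitting it into $A$ and $B$ would improve his share. By (E3) he receives only $A$ and $Z$, whatever $G$ bids. Let $\alpha$ be his relative quantity of $A$. Let $\xi$ and $\alpha'$ be the relative quantities of $X$ and $A$ for an agent of $G$. Both groups have the same two top bundles, so sd-envy-freeness gives $\alpha=\xi+\alpha'$.

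The supply of $A$ gives $4\xi+8\alpha'+(4+r)\alpha\leq2$, so $\xi\leq2/(8+r)<1/4$. Thus $B$ is not fully allocated. It follows that $\alpha'=0$, as otherwise an agent of $G$ could replace a little $A$ by $X$. Then $\alpha=\xi<1$, and by (E1) good $A$ is fully allocated. Hence $\xi=2/(8+r)$, and the quantity of $B$ left is $1-4\xi=r/(8+r)$. This contradicts Lemma~\ref{lem.remnant} with $P=(X)$.
\end{proof}

\subsection{Repackaging}
So far an agent's share has been the list of bundles delivered to him. Say that a mechanism \textit{resists repackaging} if no agent can, by a false bid, obtain goods from which he can assemble a share that he prefers to his truthful one.

\begin{theorem}\label{thm.repack}
In the four-good market there are instances with equal, arbitrarily small demands for which no admissible mechanism resists repackaging.
\end{theorem}

\begin{proof}
Take $2n$ agents of demand $r=8/n$, where $n\geq4$, and suppose there is such a mechanism. For $p\in\{n-1,n,n+1\}$, let profile $p$ have agents $1,\dots,p$ bid $(A,Z,\dots)$ and the others bid $(X,Z,\dots)$. Let $\alpha_p$ be the relative quantity of $A$ in the first group, $\xi_p$ that of $X$ in the second, and $u_p$ the quantity of $B$ left over. Each group has demand at least $6$. So $A$ is fully allocated by (E1), and
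\[
u_p=pr\alpha_p-1,\qquad \xi_p=\frac{2(1-u_p)}{(2n-p)r}\leq\frac13 .
\]
By Lemma~\ref{lem.remnant}, applied to the second group, $u_p=0$ or $u_p>r/4$.

Let $p\in\{n,n+1\}$, so that $\alpha_p\leq1/4$, and suppose $u_p>r/4$. In profile $p-1$ let agent $p$ switch to $(A,B,Z,\dots)$. By Lemma~\ref{lem.inv} each of the first $p$ agents then receives $r\alpha_p$ of $A$. Good $A$ is again fully allocated, so the other agents leave $u_p$ of $B$. By (E1), agent $p$ receives $\min\{u_p,r(1-\alpha_p)\}\geq r\alpha_p$ of $B$. He can thus assemble $2r\alpha_p$ of $X$. Hence $2\alpha_p\leq\xi_{p-1}\leq2/((2n-p+1)r)$, and
\[ u_p\leq\frac p{2n-p+1}-1\leq\frac1n=\frac r8, \]
a contradiction.

So $u_n=u_{n+1}=0$. In profile $n+1$, agent $n+1$ then receives $1/(n+1)$ of $A$. By bidding $(X,Z,\dots)$ he would receive $2/n$ of $X$, from which he could extract $1/n$ of $A$. This is again a contradiction.
\end{proof}

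\section{Discussion}
Theorem~\ref{thm.main} shows that some positive bound on demands suffices, but we have not determined the best one. Ours is doubly exponentially small in $m$, and it deteriorates as $R$ grows. In the other direction, the bound must in general be below $4\gamma(q)$. To see this, change the supplies of $A$ and $B$ in the four-good market to $1$ and $1+1/n$, so that $\gamma(q)=1/n$. If $n\geq2$ agents of demand $4/n$ all rank $X$ first, efficiency requires two units of $X$ to be allocated, and the remnant $1/n$ of $B$ is forbidden by Lemma~\ref{lem.remnant}. Does $r(S)\leq\gamma(q)/C$ suffice for some $C$ depending only on $\Lambda$?

Two other questions remain. Theorem~\ref{thm.degenerate} rules out some degenerate supplies, but we do not know exactly which ones admit a mechanism. Also, although PG takes time linear in the number of agents for a fixed list of bundles, the search in Step 3 is not polynomial in the number of bundles. It would be useful to avoid that search.

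\begin{thebibliography}{99}
\bibitem{ASS} I. Ashlagi, A. Saberi and A. Shameli. Assignment mechanisms under distributional constraints. arXiv:1810.04331.
\bibitem{Bal} I. Balbuzanov. Constrained random matching. \textit{J. Economic Theory} 203, 2022.
\bibitem{BM} A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. \textit{J. Economic Theory} 100:295--328, 2001.
\bibitem{Charnes} A. Charnes. Optimality and degeneracy in linear programming. \textit{Econometrica} 20:160--170, 1952.
\bibitem{Cho} W. J. Cho. Probabilistic assignment: an extension approach. \textit{Social Choice and Welfare} 51, 2018.
\bibitem{Guo} X. Guo, S. Sikdar, L. Xia, Y. Cao and H. Wang. Favoring eagerness for remaining items: designing efficient, fair, and strategyproof mechanisms. arXiv:2109.08856.
\bibitem{Kojima} F. Kojima. Random assignment of multiple indivisible objects. \textit{Mathematical Social Sciences} 57:134--142, 2009.
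\bibitem{KM} F. Kojima and M. Manea. Incentives in the probabilistic serial mechanism. \textit{J. Economic Theory} 145:106--123, 2010.
\bibitem{MS} T. Mennle and S. Seuken. Partial strategyproofness: relaxing strategyproofness for the random assignment problem. \textit{J. Economic Theory} 191, 2021. arXiv:1401.3675.
\bibitem{Nguyen} T. Nguyen. What makes a market large? arXiv:2612.06241, 2026.
\bibitem{SS} D. Saban and J. Sethuraman. A note on object allocation under lexicographic preferences. \textit{J. Mathematical Economics} 50:283--289, 2014.
\bibitem{SV} L. J. Schulman and V. V. Vazirani. Allocation of divisible goods under lexicographic preferences. arXiv:1206.4366.
\end{thebibliography}

\end{document}
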